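\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Painlev\'e Classification of Coupled HI--mKdV Systems with Variable Coefficients and Arbitrary Lower Order Terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all lower order deformations of the $N$-component Hirota--Iwao mKdV system that pass the Weiss--Tabor--Carnevale test on its principal branch. The coefficients are arbitrary analytic tensors depending on $x$ and $t$, and the coupling may have any rank $r\ge1$. For $N\ge3$ and $r\ge2$, every such system is point equivalent to one with constant coefficients. Otherwise there are exactly three further families, each containing arbitrary functions of time. We show that all the normal forms are integrable, decide when two of them are equivalent, and determine their shifted nonlocal reductions.
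\end{abstract}

\section{Introduction}

In the coupled modified Korteweg--de Vries system of Iwao and Hirota (HI--mKdV), $N$ dispersive fields are transported with a common velocity, which is a quadratic form in the fields. The system has pfaffian multi-soliton solutions \cite{IH}, and Tsuchida and Wadati solved it by inverse scattering \cite{TW}. Its similarity reductions \cite{AS} and its vector bilinear form \cite{DJ} have been studied recently. Pekcan \cite{Pek} found its nonlocal reductions in the sense of Ablowitz and Musslimani. Shifted nonlocal reductions were introduced in \cite{AM} and developed in \cite{GP}. In all these works the evolution equations have constant coefficients.

The Weiss--Tabor--Carnevale (WTC) test \cite{WTC} is the usual way to decide which variable coefficients are compatible with integrability. For single equations this goes back to Joshi \cite{Jo}, Hlavat\'y \cite{Hl} and Brugarino \cite{Br}; for the point transformations of variable-coefficient mKdV equations see \cite{Va}. \"Ozemir and G\"ung\"or \cite{OG} tested a variable-coefficient third order Schr\"odinger equation, which is a phase invariant system with two components. Sakovich and Tsuchida \cite{ST} classified a constant-coefficient family with four components. Bobrova and Sokolov \cite{BS} used the test to find lower order deformations of matrix ordinary differential equations. For arbitrary $N$ the closest work is that of Demir \cite{De}, who considered
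\begin{equation}\label{eq:source}
\mu\,v_t+a\,v_{xxx}+3b\,(v^{\mathsf T}Cv)\,v_x=0
\end{equation}
with scalar functions $\mu(t),a(t),b(t)$ and a constant matrix $C$ with zero diagonal. Proposition 3.1 of \cite{De} asserts, with a sketch of proof, that the test is passed exactly when $b/a$ and $\mu/a$ are constant. The second condition is in fact unnecessary, since $\mu$ can be changed at will by reparametrizing time. That paper also aims to separate new variable-coefficient deformations from transforms of the classical system.

We solve both problems in a much larger class. The coefficients $\mu,a,b,C$ may depend on $x$ and $t$, the coefficient $\mu$ may be a matrix, and $C$ may be degenerate. We also add every term of lower scaling weight, with an arbitrary tensor coefficient depending on $x$ and $t$. No symmetry is assumed. The main result, Theorem~\ref{thm:main}, reduces the systems that pass the test to four normal forms. One has constant coefficients. The other three contain arbitrary functions of time that cannot be removed, and they occur only for two components or for couplings of rank one. One of these three is a known form of the Hirota equation; we have not met the other two in the literature. Corollary~\ref{cor:source} gives the exact criterion for \eqref{eq:source}. Section~\ref{sec:int} treats the integrability and equivalence of the normal forms, and Section~\ref{sec:nonlocal} treats their shifted nonlocal reductions.

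\section{The variable-coefficient class and its normal forms}

\subsection{The general family}
Let $v(x,t)\in\CC^N$ with $N\ge1$. We study the systems
\begin{equation}\label{eq:class}
E\,v_t=v_{xxx}-6\,g(v,v)\,v_x+P,
\end{equation}
\begin{equation}\label{eq:P}
P=Av_{xx}+B(v,v_x)+H(v)+Mv_x+Q(v,v)+Lv+f .
\end{equation}
Here $E,A,M,L$ are matrices, $f$ is a vector and $g$ is a symmetric bilinear form. The maps $B,Q,H$ take values in $\CC^N$ and are bilinear, symmetric bilinear and homogeneous cubic, respectively. If $v$ and $\partial_x$ are given weight one, then $P$ is the general differential polynomial of weight at most three.

All coefficients are holomorphic in a domain of the $(x,t)$ space. We assume that $E$ is nowhere the zero matrix and that $g$ has constant rank $r\ge1$. If $E\not\equiv0$ and $g\not\equiv0$, this holds outside a proper analytic subset. Equation \eqref{eq:source} is the case $E=-\mu/a$, $g(v,v)=-\frac{b}{2a}v^{\mathsf T}Cv$, $P=0$.

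\subsection{Point transformations}
The class \eqref{eq:class} is preserved by the locally invertible holomorphic changes
\begin{equation}\label{eq:point}
\tilde t=T(t),\qquad \tilde x=X(x,t),\qquad \tilde v=G(x,t)v+h(x,t),
\end{equation}
followed by normalization of the coefficient of the third derivative. Systems related in this way are called \emph{equivalent}. A suitable $G$ makes $g$ locally equal to the constant form
\[
(y,\hat y)=y_1\hat y_1+\dots+y_r\hat y_r ,
\]
and we assume in the calculations that this has been done. Orthogonality refers to this form. A vector $e$ is a \emph{unit vector} if $(e,e)=1$. The multiples of unit vectors are dense in $\CC^N$, and $\CC^N=\CC e\oplus e^\perp$ for each unit vector $e$.

\subsection{The four normal forms}
The normal forms are the systems
\begin{equation}\label{eq:normal}
v_t=v_{xxx}-6\rho(v)\,v_x+x\,\xi(t,v)
\end{equation}
with the following data.
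\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l|l}
 & range & $v$ & $\rho$ & $\xi$\\ \hline
(I) & $1\le r\le N$ & $(v_1,\dots,v_N)$ & $v_1^2+\dots+v_r^2+2\epsilon v_{r+1}$ & $0$\\
(II) & $N=r=2$ & $(p,q)$ & $pq$ & $\gamma(t)\,(p,-q)$\\
(III) & $N=2,\ r=1$ & $(u,w)$ & $u^2+2w$ & $\gamma(t)\,(1,-u)$\\
(IV) & $N\ge2,\ r=1$ & $(u,w)\in\CC\times\CC^{N-1}$ & $u^2$ & $(0,\,u\,\gamma(t))$
\end{tabular}
\end{center}
In (I), $\epsilon\in\{0,1\}$, and $\epsilon=0$ if $r=N$. The holomorphic function $\gamma\not\equiv0$ is arbitrary. It is scalar in (II) and (III), and takes values in $\CC^{N-1}$ in (IV).

Form (I) with $\epsilon=0$ is the classical HI--mKdV system. The case $\epsilon=1$ is its familiar KdV-type reduction, in which one of $N+1$ components is held constant. Form (II) is the Hirota equation \cite{Hi} with a linear potential of the kind introduced in \cite{CL}; compare \cite{OG}.

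\section{WTC Painlev\'e analysis and the classification}

\subsection{Leading order}
We use Kruskal's variable $z=x-\psi(t)$ \cite{JKM} and look for formal solutions
\begin{equation}\label{eq:series}
v=\sum_{n\ge0}e_n(t)\,z^{n-1},\qquad e:=e_0\neq0,\qquad c:=\dot\psi .
\end{equation}
The coefficient of $z^{n-4}$ in \eqref{eq:class} is called \emph{level $n$}. Level $0$ reads $-6e+6(e,e)e=0$, so $e$ is an arbitrary unit vector.

We say that the system \emph{passes the WTC test} if, for every holomorphic germ $\psi$ and every $n\ge1$, each solution $e_0,\dots,e_{n-1}$ of the levels below $n$ extends to a solution of level $n$. Solving the levels below $n$ means solving \eqref{eq:class} with an error $O(z^{n-4})$. A change \eqref{eq:point} multiplies $z$ by a nonvanishing function and the error by an invertible matrix. Hence the test is invariant under equivalence.

\subsection{Resonances}
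It is useful to allow parts of $B$ and $M$ to be moved into the velocity. We therefore write the system as
\begin{equation}\label{eq:split}
Ev_t=v_{xxx}-6\rho\,v_x+P,\qquad \rho=(v,v)+2\ell(v)+m,
\end{equation}
where the linear form $\ell$ and the scalar $m$ depend on $(x,t)$. Initially $\ell=0$ and $m=0$. A prime denotes $\partial_x$. In the recursion, coefficients are evaluated at $x=\psi(t)$, and a dot is the total derivative along this curve.

Expand $\rho=\sum R_nz^{n-2}$ and $P=\sum_{n\ge1} P_nz^{n-4}$, and put $\pi(y)=(e_1,y)+\ell(y)$. Then $R_0=1$ and
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=2\pi(e),\\
R_2&=2(e,e_2)+(e_1,e_1)+2\ell(e_1)+2\ell'(e)+m,\\
R_3&=2(e,e_3)+2\pi(e_2)+2\ell'(e_1)+\ell''(e)+m',\\
R_4&=2(e,e_4)+2\pi(e_3)+(e_2,e_2)+2\ell'(e_2)+\ell''(e_1)+\tfrac13\ell'''(e)+\tfrac12m''.
\end{aligned}
\end{equation}
In each monomial of $P_n$ the indices of the $e_j$ add up to at most $n-1$. Equality occurs only in the terms with undifferentiated $A$, $B$ or $H$. With $e_j=0$ for $j<0$, level $n\ge1$ is
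\begin{multline}\label{eq:rec}
n(n-1)(n-5)e_n+6R_ne-6\sum_{j=2}^{n-1}(j-1)R_{n-j}e_j+P_n\\
=\sum_{i\ge0}\frac{\partial_x^iE}{i!}\bigl(\dot e_{n-3-i}-c\,(n-3-i)\,e_{n-2-i}\bigr).
\end{multline}
The unknown $e_n$ enters through the operator $y\mapsto n(n-1)(n-5)y+12(e,y)e$. Its eigenvalue is $(n+1)(n-3)(n-4)$ on $\CC e$ and $n(n-1)(n-5)$ on $e^\perp$. The resonances are thus
\[
-1,\ 3,\ 4\quad\text{(simple)},\qquad 0,\ 1,\ 5\quad\text{(each of multiplicity }N-1).
\]
There are $3N$ of them, so \eqref{eq:series} is a principal branch. For $N=2$ and $N=4$ these values appear in \cite{OG,ST}. The resonances $1$ and $5$ are absent from the list in \cite{De}, and they are essential below.

\subsection{Compatibility at the resonances}
From now on $\equiv$ between vectors means equality modulo $\CC e$. For $E=I$, levels $1$ to $5$ are
\begin{equation}\label{eq:levels}
\begin{aligned}
6R_1e+P_1&=0,\\
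6e_2&=6\lambda e+P_2,\qquad\qquad \lambda:=R_2-c/6,\\
12e_3&=6R_3e-6R_1e_2+P_3-\dot e,\\
12e_4&=6R_4e-6\lambda e_2-12R_1e_3+P_4-\dot e_1,\\
0&=6R_5e-6R_3e_2-12\lambda e_3-18R_1e_4+P_5-\dot e_2 .
\end{aligned}
\end{equation}
At fixed $e$ and $e_1$, level $2$ and \eqref{eq:R} give $\partial_c\lambda=1/6$ and $\partial_ce_2=e/6$.

\begin{lemma}[Exact compatibility conditions]\label{lem:K}
Let $E=I$ and suppose that $P_1$ vanishes identically. Then level $1$ says $\pi(e)=0$, and levels $3$, $4$, $5$ are solvable if and only if, respectively,
\begin{gather}
(e,P_3)+2\pi(P_2)+12\ell'(e_1)+6\ell''(e)+6m'=0,\tag{K3}\label{K3}\\
\begin{aligned}
(e,P_4)+\pi(P_3)+(e_2,P_2)&+(\ell_t+c\,\ell')(e)+12\ell'(e_2)\\
&+6\ell''(e_1)+2\ell'''(e)+3m''=0,
\end{aligned}\tag{K4}\label{K4}\\
P_5-\lambda P_3-R_3P_2-\tfrac16\dot P_2\equiv0.\tag{K5}\label{K5}
\end{gather}
\end{lemma}

\begin{proof}
Level $1$ gives $R_1=2\pi(e)=0$. Levels $3$ and $4$ are solvable exactly when their scalar products with $e$ hold. At level $3$, insert \eqref{eq:R} and use $(e,\dot e)=0$ and $6\pi(e_2)=\pi(P_2)$. This gives \eqref{K3}. At level $4$, insert \eqref{eq:R} and use
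\begin{gather*}
12\pi(e_3)=\pi(P_3)-\pi(\dot e),\qquad
6(e_2,e_2)-6\lambda(e,e_2)=(e_2,P_2),\\
(e,\dot e_1)+\pi(\dot e)=-(\ell_t+c\,\ell')(e).
\end{gather*}
The last identity is the time derivative of $\pi(e)=0$. This gives \eqref{K4}. Level $5$ is solvable exactly when it holds modulo $\CC e$. Since $6e_2\equiv P_2$, $12e_3\equiv P_3-\dot e$ and $\dot e_2\equiv\lambda\dot e+\dot P_2/6$, this is \eqref{K5}.
\end{proof}

\subsection{Classification and coefficient constraints}

\begin{theorem}[WTC classification]\label{thm:main}
A system \eqref{eq:class} passes the WTC test if and only if it is equivalent, near each point, to one of the normal forms {\rm(I)--(IV)}. In particular, if $N\ge3$ and $r\ge2$, it passes if and only if it is locally equivalent to a constant-coefficient system {\rm(I)}.
\end{theorem}

\begin{proof}
Suppose that the test is passed. The compatibility conditions then hold at every point and for all values of the free data at a given instant. The numbers $c$, $s:=(e,e_3)$ and $(e,e_4)$ are arbitrary, and each of $e_1,\dot e,\dot e_1$ can be changed by an arbitrary vector $y\perp e$. A change of $c$, $e_1$ or $\dot e$ may force a change of $\dot e_1$ along $e$. This is harmless, because we vary these three quantities only in identities that do not contain $\dot e_1$. Each transformation below preserves the test, so earlier conclusions apply again after it.

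\medskip\noindent\textbf{Step 1: $E$ is scalar.}
The condition at level $3$ contains $\dot e$ only through $(e,E\dot e)$. Hence $(e,Ey)=0$ for all $y\perp e$. So the covector $(e,\cdot)$ is an eigenvector of $E^{\mathsf T}$ for each unit vector $e$. The multiples of these covectors are dense in the annihilator of $\ker g$, so $E^{\mathsf T}$ is scalar on that annihilator. Thus $E=E_0I+\nu$, where $\nu$ takes values in $\ker g$.

Differentiate level $5$ with respect to $s$, keeping $(e,e_4)$ fixed. Since $\partial_se_3=e$ and $\partial_sR_3=2$, we get
\[
-12e_2+2c\,\nu e-18R_1\,\partial_se_4+\partial_sP_5\equiv0 .
\]
By level $4$ and the bound on the indices in $P_4$ and $P_5$, the last two terms involve no free data other than $e$ and $e_1$. Level $2$ gives $\partial_ce_2\equiv-\nu e/6$. Differentiating with respect to $c$, we find $4\nu e\equiv0$. As $\nu e\perp e$, it follows that $\nu=0$, and so $E_0\ne0$.

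We now take $\tilde x=X$ with $X_x^3=E_0$ and put $v=X_x\tilde v$. This makes $E=I$ and keeps the form $(\cdot,\cdot)$.

\medskip\noindent\textbf{Step 2: removal of $A$ and $H$.}
Level $1$ requires $2Ae-B(e,e)+H(e)\equiv0$. Replacing $e$ by $-e$ separates the even and odd parts. By homogeneity and density, $B(v,v)$ and $H(v)+2(v,v)Av$ are parallel to $v$ for every $v\neq0$. A homogeneous polynomial map of positive degree with this property is a polynomial multiple of $v$. Hence
\[
B(v,v_x)=-12\ell(v)v_x+\Omega(v,v_x),\qquad H(v)=-2(v,v)Av+\tau(v)v,
\]
with a linear form $\ell$, a skew bilinear map $\Omega$ and a quadratic form $\tau$. We move $\ell$ into $\rho$. Then $P_1=\tau(e)e$ and $R_1=2\pi(e)=-\tau(e)/6$.

By \eqref{eq:R} and \eqref{eq:levels}, the conditions at levels $3$ and $4$ have the form
\begin{align*}
12\pi(e_2)-6R_1(e,e_2)+(e,P_3)&=\text{terms independent of }c,\\
12\pi(e_3)-12R_1(e,e_3)+(e,P_4)&=\text{terms independent of }s.
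\end{align*}
Adding $e$ to $e_2$ changes $P_3$ by $-6Ae+3\tau(e)e$. Adding $e$ to $e_3$ changes $P_4$ by $(2-6)Ae+3\tau(e)e$. The map $\Omega$ does not contribute, because $\Omega(e,e)=0$. Varying $c$ in the first condition and $s$ in the second, we obtain
\[
3\tau(e)-6(e,Ae)=0,\qquad 4\tau(e)-4(e,Ae)=0 .
\]
Therefore
\begin{equation}\label{eq:AH}
(v,Av)=0,\qquad H(v)=-2(v,v)Av .
\end{equation}
Let $G$ solve $3G_x=-AG$, with $G=I$ on a line $x=\mathrm{const}$. By \eqref{eq:AH}, $G$ preserves $(\cdot,\cdot)$. The substitution $v=G\tilde v$ makes $A=0$, and then \eqref{eq:AH} gives $H=0$. From now on $P_1=0$ and Lemma~\ref{lem:K} applies.

\medskip\noindent\textbf{Step 3: $\Omega=0$.}
The contribution of $\Omega$ to $P_n$ is $\sum_{i+j=n-1}(j-1)\Omega(e_i,e_j)$. So for $n\geq 2$ the vector $e_{n-1}$ enters $P_n$ only through $(n-1)\Omega(e,e_{n-1})$. Let $y\perp e$.

Changing $\dot e$ by $y$ changes $e_3$ by $-y/12$. Then \eqref{K4} gives $(e,\Omega(e,y))=0$. Changing $\dot e_1$ by $y$ changes $e_4$ by $-y/12$ and $\dot P_2$ by $\Omega(e,y)$. Then \eqref{K5} gives $(\frac13+\frac16)\Omega(e,y)\equiv0$. Together these say $\Omega(e,y)=0$. Hence $\Omega=0$.

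\medskip\noindent\textbf{Step 4: removal of $M$ and $Q$.}
We now have
\begin{align*}
P_2&=-Me+Q(e,e), & P_3&=2Q(e,e_1)+\cdots,\\
P_4&=Me_2+2Q(e,e_2)+\cdots, & P_5&=2Me_3+2Q(e,e_3)+\cdots,
\end{align*}
where the omitted part of $P_n$ involves only $e_0,\dots,e_{n-3}$. Varying $s$ in \eqref{K5} gives $4Me\equiv0$. So $M$ is scalar. We move it into $m$ and take $M=0$.

Next we vary $\dot e$ in \eqref{K5}, $e_1$ in \eqref{K3} and $c$ in \eqref{K4}. For $y\perp e$ this gives, in the same order,
\begin{gather}
\bigl(\tfrac16+\tfrac13\bigr)Q(e,y)\equiv0,\label{eq:Q1}\\
(e,Q(e,y))+(y,Q(e,e))=-6\ell'(y),\label{eq:Q2}\\
3(e,Q(e,e))+18\ell'(e)=0 .\label{eq:Q3}
\end{gather}
Differentiating \eqref{eq:Q3} along the quadric $(e,e)=1$ in the direction $y$, we get
\[
2(e,Q(e,y))+(y,Q(e,e))=-6\ell'(y).
\]
Comparison with \eqref{eq:Q2} gives $(e,Q(e,y))=0$. Then $Q(e,y)=0$ by \eqref{eq:Q1}.

Thus the map $Q(v,v)/(v,v)$, which is homogeneous of degree zero, has zero differential on the connected set $(v,v)\neq0$. So $Q(v,v)=(v,v)k$ for a vector $k(x,t)$, and \eqref{eq:Q3} gives $(k,\cdot)=-6\ell'$. Substitute $v=\tilde v+h$ with $h_x=k/6$. This cancels $Q$ and replaces $\ell$ by $\ell+(h,\cdot)$. We are left with
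\[
P=Lv+f,\qquad \ell'=0 .
\]

\medskip\noindent\textbf{Step 5: the remaining conditions.}
Now $P_2=0$, $e_2=\lambda e$, and
\[
P_3=Le,\qquad P_4=Le_1+L'e+f,\qquad P_5=\lambda Le+L'e_1+\tfrac12L''e+f' .
\]
Condition \eqref{K3} says
\begin{equation}\label{eq:L1}
(v,Lv)=-6m'\,(v,v).
\end{equation}
Since $(e,e_1)=-\ell(e)$, this gives $(e,Le_1)+(e_1,Le)=12m'\ell(e)$. It also gives $(e,L'e)=-6m''$. The even and odd parts of \eqref{K4} in $e$ are therefore
\begin{equation}\label{eq:L2}
m''=0,\qquad (f,v)+\ell(Lv)+12m'\ell(v)+\ell_t(v)=0 .
\end{equation}
Condition \eqref{K5} is $L'e_1+\frac12L''e+f'\equiv0$. The constraint $(e,e_1)+\ell(e)=0$ is unchanged when $e$ changes sign and $e_1$ is fixed. So $L''e\equiv0$, and
\begin{equation}\label{eq:L3}
L'e_1+f'\equiv0\qquad\text{whenever }(e,e)=1,\quad (e,e_1)+\ell(e)=0 .
\end{equation}
By \eqref{eq:L1} and $m''=0$ we have $(e,L''e)=0$, hence $L''=0$. Differentiating \eqref{eq:L3} once and \eqref{eq:L2} twice in $x$ gives $f''\equiv0$ and $(f'',e)=0$, hence $f''=0$. Thus $m$ and $P$ are affine in $x$.

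Conversely, if $P=Lv+f$ is affine in $x$, $\ell'=0$ and \eqref{eq:L1}--\eqref{eq:L3} hold, then \eqref{K3}--\eqref{K5} hold. There is no resonance above $5$, so the test is passed.

\medskip\noindent\textbf{Step 6: reduction to \eqref{eq:normal}.}
Put the base point at $x=0$. The scaling $\tilde x=\alpha(t)x$, $d\tilde t=\alpha^3dt$, $v=\alpha\tilde v$ with $\dot\alpha=-6m'\alpha$ makes $m'=0$. Write $P=\xi_0(t,v)+x\,\xi(t,v)$, with $\xi_0$ and $\xi$ affine in $v$. Let $\Phi_t$ be the flow of $\xi_0$. By \eqref{eq:L1} its linear part preserves $(\cdot,\cdot)$, and the substitution $v=\Phi_t(\tilde v)$ makes $\xi_0=0$.

Now \eqref{eq:L2} at $x=0$ gives $\ell_t=0$. If $\ell$ vanishes on $\ker g$, we complete the square. Otherwise we take $\ell(v)$ as the coordinate $v_{r+1}$. In both cases $\rho$ becomes the polynomial in (I) plus a function $m(t)$.

By \eqref{eq:L1} and \eqref{eq:L2}, the derivative $d\rho_v(\xi(v))$ of $\rho$ along $\xi$ equals $2\ell(f')$, so it does not depend on $v$. Condition \eqref{eq:L3} reads
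\begin{equation}\label{eq:xi1}
\xi(y)\in\CC e\qquad\text{for every $y\in\CC^N$ and every unit vector }e\in\ker d\rho_y .
\end{equation}
Evaluating the derivative at a point $y$ for which such an $e$ exists, we get
\begin{equation}\label{eq:xi2}
d\rho_v(\xi(v))=0\qquad\text{for all }v .
\end{equation}
The translation $\tilde x=x+\chi(t)$ with $\dot\chi=-6m$ removes $m$ and creates a term $-\chi\xi$. We remove that term by its flow, which preserves $\rho$ because of \eqref{eq:xi2}. The system now has the form \eqref{eq:normal} with $\rho$ as in (I) and $\xi$ affine in $v$. By Step 5, such a system passes the test if and only if \eqref{eq:xi1} and \eqref{eq:xi2} hold.

\medskip\noindent\textbf{Step 7: the solutions of \eqref{eq:xi1} and \eqref{eq:xi2}.}
The field $\xi=0$ is always a solution and gives (I). There are three cases.

\emph{(a) $r=1$ and $\epsilon=0$.} Here $\rho=u^2$, and \eqref{eq:xi2} says that the $u$-component of $\xi$ is zero. The space $\ker d\rho_y$ contains a unit vector exactly when $y$ lies on the hyperplane $u=0$. So \eqref{eq:xi1} says that $\xi$ vanishes on this hyperplane. The nonzero solutions are those in (IV).

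\emph{(b) $N=2$, and $r=2$ or $\epsilon=1$.} In suitable coordinates $\rho=pq$ or $\rho=u^2+2w$. The nonzero affine solutions of \eqref{eq:xi2} are the fields in (II) and (III). They satisfy \eqref{eq:xi1}, because $\xi(y)$ and $e$ both lie on the line $\ker d\rho_y$. The only exception is $y=0$ in (II), where $\xi(y)=0$.

\emph{(c) $N\ge3$, and $r\ge2$ or $\epsilon=1$.} For generic $y$ the hyperplane $\ker d\rho_y$ contains a unit vector. If $\epsilon=1$, one such vector is $\partial_{v_1}-y_1\partial_{v_{r+1}}$. If $\epsilon=0$ and $(y,y)\ne0$, the form has rank $r-1\ge1$ on $y^\perp$. The hyperplane has dimension at least two, so it contains two independent unit vectors. Then \eqref{eq:xi1} forces $\xi(y)=0$, and hence $\xi=0$.

This proves that the list is complete and that each system in it passes the test.
\end{proof}

\begin{corollary}[Criterion without lower order terms]\label{cor:source}
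In \eqref{eq:source} let all coefficients depend holomorphically on $(x,t)$. Let $a,b$ be nonvanishing scalars, $\mu$ a nowhere zero matrix, and $C$ a symmetric matrix of constant positive rank. Then the WTC test is passed if and only if
\[
\mu/a\ \text{ is a scalar matrix independent of }x,\qquad (b/a)\,C\ \text{ is constant}.
\]
\end{corollary}

\begin{proof}
Under these conditions, the change $d\tilde t=-(a/\mu)\,dt$ and a constant linear map give (I).

Conversely, suppose that the test is passed. By Step 1, $\mu$ is scalar. Take $X_x^3=-\mu/a$ and $v=G\tilde v$ with $g(G\cdot,G\cdot)=X_x^2\,(\cdot,\cdot)$. With $S=G^{-1}G_{\tilde x}$, the new system has
\[
E=I,\qquad A=3S+3X_{xx}X_x^{-2}I,\qquad H(v)=-6(v,v)Sv .
\]
By \eqref{eq:AH}, $X_{xx}=0$ and $(v,Sv)=0$. So $\mu/a$ and $g$ do not depend on $x$. We may therefore normalize the original system by a change of time and a matrix $G(t)$ alone. This gives $\ell=0$, $m=0$ and $P=-G^{-1}G_t\,v$. By \eqref{eq:L1}, $(v,G^{-1}G_tv)=0$, which means $g_t=0$.
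\end{proof}

\begin{remark}
For the family of \cite{De} the criterion is just that $b/a$ be constant. For example, $v_t+\exp(t)\bigl(v_{xxx}+3(v^{\mathsf T}Cv)v_x\bigr)=0$ passes the test although $\mu/a$ is not constant. Also, a nonzero symmetric matrix with zero diagonal has rank at least two. So for the couplings of \cite{De} with $N\ge3$, no choice of lower order terms that passes the test leads outside (I).
\end{remark}

\begin{remark}
The theorem concerns the principal branch \eqref{eq:series}, and we do not analyze other branches. Any stricter version of the test that includes this branch admits no system outside the list. The integrability of the listed systems is shown directly in the next section.
\end{remark}

\section{Integrability and equivalence of the normal forms}\label{sec:int}

\subsection{Lax representation of (I), (II) and (IV)}
We combine the anticommuting matrices of \cite{TW} with a time dependent spectral parameter, as in \cite{CL}. Let $Y(v)$ be an injective affine matrix function with $Y^2=\rho(v)$. Let $\Lambda(t)$ anticommute with every $Y(v)$ and commute with $\Lambda_t$. Put
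\[
U=\Lambda+Y,\qquad
V=4\Lambda^3+4\Lambda^2Y+2\Lambda(Y_x-\rho)+Y_{xx}-2\rho Y+[Y,Y_x]+x\Lambda_t .
\]
We have $YY_x+Y_xY=\rho_x$ and $[Y,[Y,Y_x]]=4\rho Y_x-2\rho_xY$. With these identities the terms containing $\Lambda,\Lambda^2,\Lambda^3$ cancel in the curvature, and
\[
U_t-V_x+[U,V]=Y_t-Y_{xxx}+6\rho Y_x-x[\Lambda_t,Y].
\]
So the compatibility of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$ is equivalent to \eqref{eq:normal} for the following choices. In each of them $\zeta$ is the spectral parameter.

For (I), take anticommuting matrices $\Gamma_0,\dots,\Gamma_{2N}$ with $\Gamma_j^2=1$, and set
\[
\Lambda=\zeta\Gamma_0,\qquad
Y=\sum_{j\le r}v_j\Gamma_j+\sum_{j>r}v_j(\Gamma_j+i\Gamma_{N+j})+\frac\epsilon2(\Gamma_{r+1}-i\Gamma_{N+r+1}).
\]
For (II), take
\[
\Lambda=\Bigl(\zeta+\frac12\int\gamma\,dt\Bigr)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&p\\q&0\end{pmatrix}.
\]
For (IV), use the pair for (II) over the commutative algebra with basis $1,\delta_1,\dots,\delta_{N-1}$ and relations $\delta_i\delta_j=0$. Set $p=u+\sum w_j\delta_j$ and $q=u-\sum w_j\delta_j$, and replace $\gamma$ by $\sum\gamma_j\delta_j$. Then $pq=u^2$, and (II) becomes (IV).

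\subsection{Reduction of (III) to two KdV equations}
In (III), direct differentiation gives $\rho_t=\rho_{xxx}-6\rho\rho_x-6u_xu_{xx}$. Hence $W_\pm=\rho\pm u_x$ satisfy
\begin{equation}\label{eq:KdV}
W_{\pm,t}=W_{\pm,xxx}-6W_\pm W_{\pm,x}\pm\gamma(t).
\end{equation}
If $\ddot\beta=\gamma$, the substitution $W_\pm=\widehat W_\pm(x\mp6\beta,t)\pm\dot\beta$ turns these into two uncoupled KdV equations.

Conversely, take any two solutions of \eqref{eq:KdV} and put $\rho=(W_++W_-)/2$. The equations $u_x=(W_+-W_-)/2$ and $u_t=u_{xxx}-6\rho u_x+\gamma x$ are compatible. Together with $w=(\rho-u^2)/2$ they give a solution of (III). So (III) is solved by two KdV equations and one quadrature.

\subsection{The function $\gamma$ cannot be removed}

\begin{proposition}[Equivalences of normal forms]\label{prop:equiv}
A change \eqref{eq:point} maps a normal form $(\rho,\xi)$ to a normal form $(\tilde\rho,\tilde\xi)$ if and only if
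\[
\tilde t=\alpha^3t+t_1,\qquad \tilde x=\alpha x+\chi(t),\qquad \tilde v=\Phi_t(v)=G(t)v+h(t),
\]
where $\alpha\ne0$ and $t_1$ are constants, $\ddot\chi=0$, and
\begin{equation}\label{eq:equiv}
\alpha^2\tilde\rho(\Phi_tv)=\rho(v)+\frac{\dot\chi}{6\alpha},\qquad
G\,\xi(t,v)=\alpha^4\tilde\xi(\tilde t,\Phi_tv),\qquad
\partial_t\Phi_t(v)=\alpha^3\chi\,\tilde\xi(\tilde t,\Phi_tv).
\end{equation}
Consequently the four forms are pairwise inequivalent. Moreover, {\rm(II)} and {\rm(III)} are not equivalent to any system \eqref{eq:class} with constant coefficients.
\end{proposition}

\begin{proof}
The coefficient of $v_{xxx}$ gives $\dot T=X_x^3$, so $X=\alpha(t)x+\chi(t)$. The target equation is then
\[
\tilde v_t-\alpha^{-1}X_t\tilde v_x=\tilde v_{xxx}-6\alpha^2\tilde\rho\,\tilde v_x+\alpha^3X\tilde\xi .
\]
Insert $\tilde v=Gv+h$ and eliminate $v_t$. The coefficient of $v_{xx}$ gives $G_x=0$. The terms quadratic in $v$ and free of derivatives give $h_x=0$. The coefficient of $v_x$ gives $\alpha^2\tilde\rho(\Phi_tv)=\rho(v)+X_t/(6\alpha)$, so $\dot\alpha=0$. The remaining terms are affine in $x$ and give the last two relations in \eqref{eq:equiv}. By the last relation and \eqref{eq:xi2}, $\tilde\rho(\Phi_tv)$ does not depend on $t$, so $\ddot\chi=0$. The same computation proves the converse.

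By \eqref{eq:equiv}, the affine type of $\rho$ up to constants is invariant, and so is the identical vanishing of $\xi$. These two invariants separate the four forms.

Suppose that (II) or (III) is equivalent to a system with constant coefficients. The translations of that system give two commuting local groups of self-equivalences. By the first part, their generators are
\[
Z_1=\chi_1\partial_x+\eta_1\cdot\partial_v,\qquad
Z_2=(3\kappa t+\delta)\partial_t+(\kappa x+\chi_2)\partial_x+\eta_2\cdot\partial_v .
\]
Here $\chi_j(t)$ is affine in $t$, $\eta_j(t,v)$ is affine in $v$, $\chi_1\not\equiv0$ and $(\kappa,\delta)\ne(0,0)$. The $\partial_x$-component of $[Z_2,Z_1]=0$ is $(3\kappa t+\delta)\dot\chi_1=\kappa\chi_1$. This forces $\kappa=0$, and then $\delta\neq0$ and $\dot\chi_1=0$.

The infinitesimal form of \eqref{eq:equiv} now gives $\partial_t\eta_1=\chi_1\xi$ and shows that $d\rho(\eta_j)$ does not depend on $v$. The affine fields with the latter property are the multiples of $(p,-q)$ in (II), and the combinations of $(1,-u)$ and $(0,1)$ in (III). In both cases they commute. So the $\partial_v$-component of $[Z_2,Z_1]$ is $\delta\chi_1\xi\not\equiv0$, a contradiction.
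\end{proof}

\begin{remark}
Relations \eqref{eq:equiv} also show how little $\gamma$ can change. In (II), $\Phi_t$ is diagonal or antidiagonal, so $\tilde\gamma(\tilde t)=\pm\alpha^{-4}\gamma(t)$. In (III), $\tilde u\mp u/\alpha$ depends only on $t$, so $\tilde\gamma(\tilde t)=\pm\alpha^{-5}\gamma(t)$. In (IV), $\tilde u=\pm u/\alpha$ and $G_0=\partial\tilde w/\partial w$ is constant, so $\tilde\gamma(\tilde t)=\pm\alpha^{-3}G_0\gamma(t)$.
\end{remark}

\section{Shifted nonlocal reductions and a one-soliton example}\label{sec:nonlocal}

\subsection{Admissible reductions}
Let the variables $x,t$ in a normal form be real, and put
\[
X=\varepsilon_1x+x_0,\qquad T=\varepsilon_2t+t_0,\qquad \varepsilon_1^2=\varepsilon_2^2=1 .
\]
Let $\sharp$ be the identity or complex conjugation. We consider constraints
\begin{equation}\label{eq:red}
v(x,t)=\Phi\bigl(v(X,T)^\sharp\bigr),\qquad \Phi(y)=G(x,t)y+h(x,t),
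\end{equation}
with $G,h$ analytic and $G$ invertible. This includes the constant signed permutations of \cite{De}. We call \eqref{eq:red} \emph{consistent} if its right side defines an involution that maps the system to itself. We write $\xi^\sharp$ for $\xi$ with $\gamma$ replaced by $\gamma^\sharp$.

\begin{proposition}[Shifted reductions]\label{prop:red}
Let $(X,T)\not\equiv(x,t)$. The constraint \eqref{eq:red} is consistent if and only if $\varepsilon_1=\varepsilon_2=-1$, the map $\Phi=\Phi_t$ does not depend on $x$, and, for all $y$,
\begin{gather*}
\rho(\Phi_ty)=\rho(y),\qquad G\,\xi^\sharp(T,y)=\xi(t,\Phi_ty),\\
\partial_t\Phi_t(y)=x_0\,\xi(t,\Phi_ty),\qquad
\Phi_t\bigl((\Phi_T(y^\sharp))^\sharp\bigr)=y .
\end{gather*}
\end{proposition}

\begin{proof}
The function $v^\sharp$ solves the normal form $(\rho,\xi^\sharp)$. Apply Proposition~\ref{prop:equiv} with old variables $(X,T)$ and new variables $(x,t)$. Then $\alpha=\varepsilon_1$, $\alpha^3=\varepsilon_2$ and $\chi=-\varepsilon_1x_0$. If both signs are $+1$, the map is an involution only when $x_0=t_0=0$, which is excluded. If both are $-1$, then \eqref{eq:equiv} becomes the first three conditions. The fourth says that the map is an involution.
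\end{proof}

Thus $\Phi$ is constant in (I), whereas in (II)--(IV) a shift $x_0\ne0$ forces it to depend on time. Reductions that reverse only $x$ or only $t$, as in \cite{Pek}, require a non-real coefficient of $v_t$. They correspond to a different real slice of the normal form.

\subsection{An example}
In (II) take $\gamma=i\omega(t)$, where $\omega$ is real and $\omega(t_0-t)=\omega(t)$. Put $K(t)=\int_{t_0/2}^t\omega\,dt'$ and $\sigma(t)=-\exp(-ix_0K(t))$. With $\sharp$ equal to conjugation, the map $\Phi_t(p,q)=(q/\sigma,\sigma p)$ satisfies the conditions of Proposition~\ref{prop:red}. The reduced equation is
\begin{equation}\label{eq:nonlocal}
p_t=p_{xxx}+6\exp\bigl(-ix_0K(t)\bigr)\,p\;\overline{p(x_0-x,\,t_0-t)}\;p_x+i\omega(t)\,x\,p .
\end{equation}
For each $k>0$ it has the solution $p=k\sech(k\theta)\exp(i\vartheta)$, where
\[
\theta=x-\frac{x_0}2+\int_{t_0/2}^t(k^2-3K^2)\,dt',\qquad
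\vartheta=Kx+\int_{t_0/2}^t(3k^2K-K^3)\,dt' .
\]
Indeed, $K$ is odd about $t_0/2$. So the reflection sends $\theta$ to $-\theta$ and $\vartheta$ to $\vartheta-x_0K$, and the nonlinear term equals $6\varphi^2p_x$ with $\varphi=k\sech(k\theta)$. Since $\varphi_{xx}+2\varphi^3=k^2\varphi$, equation \eqref{eq:nonlocal} reduces to $\theta_t=k^2-3K^2$ and $\vartheta_t=3k^2K-K^3+\omega x$. Both hold. The soliton keeps its shape, but its velocity $3K(t)^2-k^2$ varies in time.

\section{Conclusion and outlook}

We have determined all systems \eqref{eq:class} that pass the WTC test on the principal branch, for every number of components and every rank of the coupling. With at least three components and rank at least two, all admissible variable coefficients come from point transformations. The resonance at level $5$ is responsible for this rigidity. It leaves exactly the three families (II)--(IV), which are integrable and cannot be transformed into the classical system.

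Our results are local and keep the dominant part $v_{xxx}-6g(v,v)v_x$ fixed. We have not treated points where the rank of $g$ drops, or the case $E=0$, in which \eqref{eq:class} is an ordinary differential equation. The same method may apply to the second vector mKdV equation considered in \cite{AS}.

\end{document}
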